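\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf\Large Hall's Inequality for Random Acute Triangles\\
under Rotational Symmetry and without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hall conjectured in 1982 that, among convex bodies, the ball maximizes
the probability that three uniform random points form an acute
triangle. In the plane the conjectured maximum is
$\frac4{\pi^2}-\frac18$. We prove this bound, with equality only for
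disks, for every planar convex body with a rotational symmetry of order
at least six, whether odd or even. We also prove it for arbitrary
measurable sets that differ from a disk of the same area and centroid
only inside an explicit annulus. Both results follow from one
inequality, valid for all bounded measurable sets, that involves only
the distribution of the distance to the centroid. The proof has three
steps: an identity that counts parallelograms, a lower bound for the
additive energy, and an estimate of the remainder along the chords
through a point. The conjecture for general planar convex bodies is not
settled here.
\end{abstract}

\tableofcontents

\section{Introduction}

For a bounded measurable set $K\subset\R^2$ of positive area, let
$\A(K)$ be the probability that three independent uniform points of $K$
form an acute triangle. This quantity is invariant under similarities,
and its computation is one of the oldest questions of geometric
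probability. For the closed unit disk $B$, Woolhouse found in the
nineteenth century that
\[
\A(B)=\frac4{\pi^2}-\frac18=0.2802\ldots.
\]
Langford \cite{l69} treated rectangles, Hall \cite{h82} treated balls of
every dimension, and Beck \cite{b25} treated the cube. We refer to
\cite{b25,k17} for the history.

Hall \cite{h82} showed that the ball is a critical point of this
probability and conjectured that it is the maximizer among convex
bodies. In the plane, the conjecture reads
\begin{equation}\label{eq:hall}
\A(K)\le\A(B).
\end{equation}
The closest earlier work is that of Khan \cite{k17}. He proved that the
disk is a local maximizer among convex regions in the Hausdorff
topology, and he bounded the isoperimetric ratio of any maximizer.

In this article we prove \eqref{eq:hall} on three explicit classes of
sets, two of which require neither convexity nor any regularity of the
boundary. We call a bounded measurable set \emph{normalized} if its area
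is $\pi$ and its centroid is the origin.

\begin{theorem}\label{thm:main}
Inequality \eqref{eq:hall} holds in each of the following cases.
\begin{itemize}
\item[{\rm(i)}] $K$ is a convex body invariant under a rotation through
the angle $2\pi/N$, for some integer $N\ge6$.
\item[{\rm(ii)}] $K$ is normalized, is star-shaped with respect to the
origin, and satisfies $\sqrt{7/8}\,B\subset K\subset\sqrt{9/8}\,B$.
\item[{\rm(iii)}] $K$ is any normalized set satisfying
$\sqrt{13/14}\,B\subset K\subset\sqrt{15/14}\,B$.
\end{itemize}
In each case, equality holds if and only if $K$ is a disk up to a null
set.
\end{theorem}

We deduce Theorem \ref{thm:main} from an inequality that has no
smallness hypothesis. For a normalized set $K$ and $t>-1$, let
$\mu_K(t)$ be the proportion of the circle $\{|x|^2=1+t\}$ that lies in
$K$, and let $\mu_K(t):=1$ for $t\le-1$. Define the \emph{radial excess}
of $K$ by
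\begin{equation}\label{eq:W}
W_K(t):=\int_t^\infty\left[\mu_K(\tau)-\one_{(-\infty,0)}(\tau)\right]d\tau,
\qquad t\in\R.
\end{equation}
For $t\ge-1$, the number $\pi W_K(t)$ is the area of $K$ outside the
above circle minus the area of $B$ outside it. The function $W_K$ is
nonnegative and compactly supported, and it vanishes on $(-\infty,-1]$.
It vanishes identically if and only if $K=B$ up to a null set. Let
\[
\omega(t):=\frac8{(1+\sqrt{1+t})^2}-2\quad\text{for }t\in[-1,0],
\qquad \omega(t):=0\quad\text{otherwise}.
\]

\begin{theorem}\label{thm:global}
For any normalized set $K\subset\R^2$,
\begin{equation}\label{eq:global}
\A(B)-\A(K)\ge\int_\R W_K(t)\left[\frac34-\frac6{\pi^2}
-\frac3{\pi^2}\,\omega(t)-\frac32|t|-\frac32W_K(-t)\right]dt.
\end{equation}
\end{theorem}

\begin{remark}
Some hypothesis is needed in Theorem \ref{thm:main}(iii), because
\eqref{eq:hall} fails for general measurable sets. Fix one vertex at the
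center of $B$. The angle there is obtuse with probability $\frac12$, and
each of the other two angles is obtuse with probability $\frac18$. The
triangle is thus acute with probability $\frac14$. Consequently,
removing a concentric disk of area $\pi\varepsilon$ from $B$ increases
$\A$ by $3[\A(B)-\frac14]\varepsilon+o(\varepsilon)$.
\end{remark}

The proof of Theorem \ref{thm:global} goes as follows. First, we reflect
the obtuse vertex of a triangle in the midpoint of the opposite side.
Inclusion--exclusion then gives the identity
\[
\A(K)=\frac58-\frac38\delta(K)-\frac34E(K)+\frac32R(K).
\]
Here $\delta$ is the relative excess of the moment of inertia, $E$ is
the additive energy, and $R\ge0$ is a remainder that vanishes for the
disk. The disk minimizes $\delta$ but, by the Riesz rearrangement
inequality \cite{r30}, it maximizes $E$, so these two terms compete.

Second, we bound $E$ from below by its tangent at the disk. To leading
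order, the gain from $E$ is at most $8/\pi^2$ times the loss from
$\delta$.

Third, we estimate $R$ separately at each center of a parallelogram.
The parallelogram law turns the resulting bound into a function of $W_K$
alone, which is of higher order than $\delta$.

Section \ref{sec:par} contains the first two steps. In Section
\ref{sec:rem} we carry out the third and prove both theorems.

The method stops short of the full conjecture for the following reason.
Our bound for $R$ discards all angular information, and it is too large
for bodies such as the equilateral triangle. In particular, we do not
prove \eqref{eq:hall} for all convex bodies with a symmetry of order at
most five.

Throughout, $|K|$ denotes the area of $K$, $K^\complement$ its
complement, and $\one_K$ its characteristic function. We write
$t_\pm:=\max\{\pm t,0\}$, and $\langle f\rangle$ denotes the mean of a
function $f$ over the unit circle.

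\section{From Acute Triangles to Parallelograms}\label{sec:par}

In Subsection \ref{sec:id} we prove the identity above, and in
Subsection \ref{sec:energy} we estimate the additive energy. From now on
$K$ is normalized, and we write $\mu:=\mu_K$, $W:=W_K$, and
$w:=\mu-\one_{(-\infty,0)}=-W'$. Polar coordinates and integration by
parts give, for any locally Lipschitz function $f$ on $[-1,\infty)$,
\begin{equation}\label{eq:radial}
\int_{\R^2}(\one_K-\one_B)(x)\,f(|x|^2-1)\,dx
=\pi\int wf\,dt=\pi\int Wf'\,dt.
\end{equation}
In particular,
\begin{equation}\label{eq:delta}
\delta(K):=\frac2\pi\int_K|x|^2\,dx-1=2\int W\,dt.
\end{equation}

\subsection{An Exact Identity}\label{sec:id}

For $x,y\in\R^2$, let $D(x,y):=\{z:(x-z)\cdot(y-z)<0\}$ be the open disk
with diameter $[x,y]$. Define
\begin{align*}
E(K)&:=\frac1{\pi^3}\int_K\int_K\int_K\one_K(x+y-z)\,dz\,dy\,dx
=\frac1{\pi^3}\|\one_K*\one_K\|_{L^2}^2,\\
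R(K)&:=\frac1{\pi^3}\int_K\int_K\int_{D(x,y)}
\one_{K^\complement}(z)\,\one_{K^\complement}(x+y-z)\,dz\,dy\,dx.
\end{align*}
Thus $R(K)$ measures the parallelograms whose longer diagonal has both
ends in $K$ and whose shorter diagonal has both ends outside $K$. We
shall use the change of variables
\begin{equation}\label{eq:change}
x=c+h,\qquad y=c-h,\qquad z=c+k,\qquad dx\,dy\,dz=4\,dc\,dh\,dk.
\end{equation}
In these variables $x+y-z=c-k$, and $z\in D(x,y)$ means that $|k|<|h|$.

\begin{proposition}\label{prop:id}
For any normalized set $K$,
\begin{equation}\label{eq:id}
\A(K)=\frac58-\frac38\delta(K)-\frac34E(K)+\frac32R(K).
\end{equation}
Moreover, $\delta(B)=R(B)=0$.
\end{proposition}

\begin{proof}
Let $p:=\pi^{-3}\int_K\int_K|K\cap D(x,y)|\,dy\,dx$ be the probability
that the angle at the third point is obtuse. A triangle has at most one
obtuse angle, and right or degenerate triangles have probability zero.
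Hence $\A(K)=1-3p$.

The reflection $z\mapsto z':=x+y-z$ preserves $D(x,y)$, and
\[
\one_K(z)+\one_K(z')=1+\one_K(z)\one_K(z')
-\one_{K^\complement}(z)\one_{K^\complement}(z').
\]
We integrate over $z\in D(x,y)$ and $x,y\in K$, and divide by $\pi^3$.
The left-hand side gives $2p$, and the last term gives $-R(K)$. Since
the centroid is the origin, the constant term gives
\[
\frac1{4\pi^2}\int_K\int_K|x-y|^2\,dy\,dx
=\frac1{2\pi}\int_K|x|^2\,dx=\frac{1+\delta(K)}4.
\]
In the variables \eqref{eq:change}, the condition that the four points
$c\pm h$ and $c\pm k$ belong to $K$ is symmetric in $h$ and $k$. Its
integral over $\{|k|<|h|\}$ is therefore half of the full integral, so
the middle term gives $E(K)/2$. We obtain
\[
2p=\frac{1+\delta(K)}4+\frac12E(K)-R(K),
\]
which is \eqref{eq:id}.

Clearly $\delta(B)=0$. If $c\pm h\in B$ and $c\pm k\notin B$, then the
parallelogram law gives $|c|^2+|h|^2\le1<|c|^2+|k|^2$. This is
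incompatible with $|k|<|h|$, and so $R(B)=0$.
\end{proof}

\subsection{A Lower Bound for the Additive Energy}\label{sec:energy}

The purpose of this subsection is to prove the following estimate.

\begin{proposition}\label{prop:energy}
For any normalized set $K$,
\[
E(B)-E(K)\le\frac4{\pi^2}\int W(t)\,[2+\omega(t)]\,dt.
\]
\end{proposition}

Let $V:=\one_B*\one_B*\one_B$. This function is radial, and we write
$V(x)=v(|x|^2-1)$.

\begin{lemma}\label{lem:v}
For any $t>-1$, we have $0\le-v'(t)\le2+\omega(t)$.
\end{lemma}

\begin{proof}
Write $(\one_B*\one_B)(x)=g(|x|)$. Then $g(d)$ is the area common to two
unit disks whose centers are at distance $d$, and
$-g'(d)=\sqrt{(4-d^2)_+}$ is the length of their common chord. Let
$r:=\sqrt{1+t}$ and $d(\theta):=(1+r^2-2r\cos\theta)^{1/2}$. By the
divergence theorem and an integration by parts, the radial derivative of
$V$ at distance $r$ from the origin is
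\[
2r\,v'(t)=-2\int_0^\pi g(d(\theta))\cos\theta\,d\theta
=2r\int_0^\pi\frac{g'(d(\theta))}{d(\theta)}\sin^2\theta\,d\theta.
\]
Hence
\[
-v'(t)=\int_0^\pi\left(\frac4{d(\theta)^2}-1\right)_+^{1/2}
\sin^2\theta\,d\theta\ge0.
\]
Let $\kappa:=\max\{1,\frac2{1+r}\}$. Then
\[
d(\theta)^2=(1+r)^2\sin^2\frac\theta2+(1-r)^2\cos^2\frac\theta2
\ge\frac4{\kappa^2}\sin^2\frac\theta2.
\]
We substitute $u=\cos\frac\theta2$ and use
$\sqrt{u^2+e}\le u+\frac e{2u}$ for $e\ge0$. This gives
\[
-v'(t)\le8\int_0^1u^2\sqrt{u^2+\kappa^2-1}\,du
\le2+2(\kappa^2-1)=2+\omega(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
By Plancherel's theorem, $\|f*f\|_{L^2}^2$ is a positive multiple of
$\|\widehat f\|_{L^4}^4$. It is therefore a convex function of
$f\in L^1\cap L^2$. Its derivative at $\one_B$ in a real direction $u$
is $4\int(\one_B*\one_B)(\one_B*u)\,dx=4\int uV\,dx$. Taking
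$u=\one_K-\one_B$ and using \eqref{eq:radial}, we find that
\[
E(K)-E(B)\ge\frac4{\pi^3}\int(\one_K-\one_B)V\,dx
=\frac4{\pi^2}\int Wv'\,dt.
\]
Since $W\ge0$, the assertion follows from Lemma \ref{lem:v}.
\end{proof}

\section{The Remainder and Hall's Inequality}\label{sec:rem}

The remaining ingredient is the following bound.

\begin{proposition}\label{prop:rem}
For any normalized set $K$,
\[
R(K)\le\int_\R W(t)\,[\,|t|+W(-t)]\,dt.
\]
\end{proposition}

We first show how it implies Theorem \ref{thm:global}.

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Proposition \ref{prop:id} and \eqref{eq:delta},
\[
\A(B)-\A(K)=\frac34\int W\,dt-\frac34[E(B)-E(K)]-\frac32R(K).
\]
Inserting Propositions \ref{prop:energy} and \ref{prop:rem}, we obtain
\eqref{eq:global}.
\end{proof}

We prove Proposition \ref{prop:rem} in Subsection \ref{sec:chords} and
Theorem \ref{thm:main} in Subsection \ref{sec:proof}.

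\subsection{An Estimate along the Chords through a Point}\label{sec:chords}

We begin with a one-dimensional inequality.

\begin{lemma}\label{lem:one}
Let $\alpha,\beta:\R\to[0,1]$ be measurable, with $\alpha+\beta\le1$.
Then
\[
\iint_{\tau<t}\alpha(t)\beta(\tau)\,d\tau\,dt
\le\int t_+\,\alpha(t)\,dt+\int t_-\,\beta(t)\,dt.
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Then
$P:=\int_0^\infty\alpha$ and $Q:=\int_{-\infty}^0\beta$ are finite. On
$\{0<\tau<t\}$ we use $\beta(\tau)\le1-\alpha(\tau)$, so this region
contributes at most $\int t_+\alpha-P^2/2$. On $\{\tau<t<0\}$ we use
$\alpha(t)\le1-\beta(t)$, so this region contributes at most
$\int t_-\beta-Q^2/2$. The region $\{\tau<0<t\}$ contributes
$PQ\le(P^2+Q^2)/2$. Adding the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rem}]
Fix $c\in\R^2$. For $t>|c|^2-1$, consider the circle of vectors $h$ with
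$|c|^2+|h|^2=1+t$. Let $\alpha_c(t)$ be the proportion of these $h$ for
which both points $c\pm h$ lie in $K$, and let $\beta_c(t)$ be the
proportion for which both lie outside $K$. For all other $t$, set
$\alpha_c(t):=\beta_c(t):=0$. Then $\alpha_c+\beta_c\le1$. By
\eqref{eq:change}, polar coordinates, and Lemma \ref{lem:one},
\[
R(K)=\frac4\pi\int_{\R^2}\iint_{\tau<t}\alpha_c(t)\beta_c(\tau)\,d\tau\,dt\,dc
\le\frac4\pi\int_{\R^2}\int_\R[t_+\alpha_c(t)+t_-\beta_c(t)]\,dt\,dc.
\]
We now return to the variables $x=c+h$ and $y=c-h$, in which
$t=\frac12(|x|^2+|y|^2)-1$. This yields
\begin{align}
R(K)&\le\frac1{2\pi^2}\int_K\int_K(|x|^2+|y|^2-2)_+\,dy\,dx
+\frac1{2\pi^2}\int_{K^\complement}\int_{K^\complement}
(|x|^2+|y|^2-2)_-\,dy\,dx\notag\\
&\le\frac12\iint_{\R^2}\left\{\mu(t)\mu(\tau)(t+\tau)_+
+[1-\mu(t)][1-\mu(\tau)](t+\tau)_-\right\}d\tau\,dt.\label{eq:mu}
\end{align}
The second step is an inequality only because $\mu$ has been extended by
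$1$ to $(-\infty,-1]$.

Substitute $\mu=\one_{(-\infty,0)}+w$ and $1-\mu=\one_{[0,\infty)}-w$
into \eqref{eq:mu}. The terms not containing $w$ vanish. The terms
linear in $w$ add up to
\[
\frac12\int w(t)\,(t_+^2-t_-^2)\,dt=\int|t|\,W(t)\,dt.
\]
Since $w=-W'$ and $W$ has compact support, we have
$\int w(\tau)|t+\tau|\,d\tau=\int W(\tau)\operatorname{sgn}(t+\tau)\,d\tau$.
The derivative of this expression with respect to $t$ is $2W(-t)$. Hence
the terms quadratic in $w$ add up to
\[
\frac12\iint w(t)w(\tau)\,|t+\tau|\,d\tau\,dt=\int W(t)W(-t)\,dt.
\]
This proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The function $\omega$ is convex on $[-1,0]$, with $\omega(0)=0$ and
$\omega(-\frac14)<0.3$. Therefore $\omega(t)\le1.2\,t_-$ for
$t\ge-\frac14$. We also have $\frac34-\frac6{\pi^2}>0.142$ and
$\frac{3.6}{\pi^2}<0.365$. Thus, whenever $W$ vanishes on
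$(-\infty,-\frac14]$, Theorem \ref{thm:global} gives
\begin{equation}\label{eq:num}
\A(B)-\A(K)\ge\int W(t)\left\{0.142-0.365\,t_--1.5\,[\,|t|+W(-t)]\right\}dt.
\end{equation}

We next specialize \eqref{eq:num} to star-shaped sets. If $K$ is
star-shaped with respect to the origin, with radial function $\rho$, let
$s:=\rho^2-1$. Since $|K|=\pi$, we have $\langle s\rangle=0$.

\begin{lemma}\label{lem:star}
Let $K$ be normalized and star-shaped with respect to the origin. Assume
that $-a\le s\le b$, where $0<a\le b$ and $a\le\frac14$. Let
$m:=\frac{ab}{a+b}$ and
\[
M_1:=\frac b2+\frac{3m}2\left(\frac ab-\frac{a^2}{3b^2}\right),\qquad
M_2:=2m+\frac{0.365\,a}3.
\]
Then
\[
\A(B)-\A(K)\ge\frac12\left(0.142-\max\{M_1,M_2\}\right)\delta(K).
\]
\end{lemma}

\begin{proof}
For almost every $t$ we have $\mu(t)=\langle\one_{\{s>t\}}\rangle$.
Together with $\langle s\rangle=0$, this gives
\begin{equation}\label{eq:Wstar}
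W(\pm t)=\langle(s_\pm-t)_+\rangle\quad\text{for }t\ge0,
\qquad\delta(K)=\langle s^2\rangle.
\end{equation}
We bound the convex functions of $s$ in \eqref{eq:Wstar} by their
secants on $[-a,b]$ and use $\langle s\rangle=0$ again. For $t\ge0$ we
obtain
\[
W(t)\le m\left(1-\frac tb\right)_+,\qquad
W(-t)\le m\left(1-\frac ta\right)_+.
\]
Hence the quantity subtracted from $0.142$ in \eqref{eq:num} is at most
$F_+(t)$ at the point $t\in[0,b]$, and at most $F_-(t)$ at the point
$-t\in[-a,0]$, where
\[
F_+(t):=1.5\left[t+m\left(1-\frac ta\right)_+\right],\qquad
F_-(t):=0.365\,t+1.5\left[t+m\left(1-\frac tb\right)\right].
\]
Let $\overline F_\pm(\sigma):=2\int_0^1(1-u)F_\pm(\sigma u)\,du$. By
\eqref{eq:Wstar} and Fubini's theorem,
\begin{equation}\label{eq:avg}
\int_0^\infty W(\pm t)F_\pm(t)\,dt
=\frac12\left\langle s_\pm^2\,\overline F_\pm(s_\pm)\right\rangle.
\end{equation}
Both functions $\overline F_\pm$ are convex, and
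$\overline F_\pm(0)=1.5\,m\le M_2$. A direct integration gives
$\overline F_+(b)=M_1$. Since $F_-$ is affine and $a(1-\frac mb)=m$, we
also have $\overline F_-(a)=F_-(a/3)=M_2$. It follows that
$\overline F_\pm(s_\pm)\le\max\{M_1,M_2\}$. Now \eqref{eq:num},
\eqref{eq:avg}, and $\int W\,dt=\frac12\langle s^2\rangle$ give the
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Disks give equality. Since $\delta(K)=2\int W\,dt$ vanishes only when
$K=B$ up to a null set, it suffices to prove in each case that
$\A(B)-\A(K)\ge c\,\delta(K)$ for some $c>0$.

(i) By similarity invariance, we may assume that $K$ is normalized. The
rotation fixes the centroid, so its center is the origin. Let $r_1$ and
$r_2$ be the minimum and the maximum of $\rho$. The supporting line at a
boundary point nearest to the origin and its rotated images bound a
regular $N$-gon of inradius $r_1$, which contains $K$. A farthest
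boundary point and its rotated images span a regular $N$-gon of
circumradius $r_2$, which is contained in $K$. Comparing areas, we find
that
\[
\frac N2r_2^2\sin\frac{2\pi}N\le\pi\le Nr_1^2\tan\frac\pi N.
\]
Since $N\ge6$, it follows that
\[
r_1^2\ge\frac\pi N\cot\frac\pi N\ge\frac{\pi\sqrt3}6>0.9068,\qquad
r_2^2\le\frac{2\pi/N}{\sin(2\pi/N)}\le\frac{2\pi}{3\sqrt3}<1.2093.
\]
We apply Lemma \ref{lem:star} with $a=0.0932$ and $b=0.2093$. Then
$m<0.0645$ and $\frac ab-\frac{a^2}{3b^2}<0.3793$, so that
\[
M_1<0.10465+0.03670<0.1414,\qquad M_2<0.1290+0.0114=0.1404.
\]
Hence $\A(B)-\A(K)\ge0.0003\,\delta(K)$.

(ii) We apply Lemma \ref{lem:star} with $a=b=\frac18$. Then
$m=\frac1{16}$, $M_1=\frac18$, and $M_2<0.1403$. Hence
$\A(B)-\A(K)\ge0.0008\,\delta(K)$.

(iii) The function $W$ is $1$-Lipschitz and vanishes outside
$[-\frac1{14},\frac1{14}]$. On this interval we therefore have
$|t|+W(-t)\le\frac1{14}$, and the expression in braces in \eqref{eq:num}
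is at least $0.142-\frac{1.865}{14}>0.008$. Hence
$\A(B)-\A(K)\ge0.004\,\delta(K)$.
\end{proof}

\end{document}
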